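\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bs}{\bar\sigma}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Existence Theory for Cross-Diffusion Systems with Independent Drifts: Sharp Conditions in One Dimension}
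\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study $N$ species on a bounded interval with no-flux boundary conditions, driven by a common pressure $f'$ and by individual Lipschitz potentials. We construct global weak solutions for every $N$, for arbitrary measures as initial data, and for every pressure law with $f''>0$ and $\int^\infty sf''(s)\diff s=\infty$. The only further assumption is that the positive parts of the drift differences are lower semicontinuous almost everywhere. The condition on the pressure is necessary. The condition on the drifts cannot be dropped: for a generic Lipschitz potential $V$, the two-species system with potentials $\pm V$ and constant initial data has no weak solution on any time interval. In particular, existence holds for all Lipschitz potentials in $W^{1+s,p}$, $0\le s\le1$, if and only if $sp>1$ or $s=1$. This extends the existence theorem of M\'esz\'aros and Parker, and the later one-dimensional results, to their optimal range in the Sobolev scale.
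\end{abstract}

\section{Introduction}

This paper determines how far the existence theorem of M\'esz\'aros and Parker \cite[Theorem 1.6]{MP} can be extended on the interval $\Omega\coloneqq(0,L)$. The data of the problem are:
\begin{itemize}
\item A time horizon $T>0$ and a number of species $N\ge1$. We write $Q\coloneqq(0,T)\times\Omega$.
\item Potentials $V_i$, possibly depending on time, with drifts $b_i\coloneqq-\p_xV_i\in L^\infty(Q)$.
\item A function $f\in C^2(0,+\infty)$ with $f''>0$.
\item Finite, non-negative, non-zero measures $\rho_{1,0},\dots,\rho_{N,0}$ on $\overline\Omega$.
\end{itemize}
With $\sigma\coloneqq\rho_1+\dots+\rho_N$ denoting the aggregate density, the system is
\begin{equation}\label{eq:sys}
\begin{cases}
\p_t\rho_i=\p_x\big(\rho_i\p_x(f'(\sigma)+V_i)\big)&\text{in }Q,\\
\rho_i=\rho_{i,0}&\text{on }\{0\}\times\overline\Omega,\\
\rho_i\p_x(f'(\sigma)+V_i)=0&\text{on }(0,T)\times\p\Omega,
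\end{cases}
\qquad i=1,\dots,N.
\end{equation}
Let $g$ be a primitive of $s\mapsto sf''(s)$, with $g(0)\coloneqq g(0+)\in[-\infty,\infty)$. Let $r_i\coloneqq\rho_i/\sigma$, with $r_i\coloneqq0$ where $\sigma=0$. As usual, $\rho_i\p_xf'(\sigma)$ means $r_i\p_xg(\sigma)$. We use the notion of solution of \cite{MP}, written for $N$ species and measure data.

\begin{definition}\label{def:weak}
Non-negative functions $\rho_1,\dots,\rho_N\in L^\infty(0,T;L^1(\Omega))$ form a weak solution of System \eqref{eq:sys} if $g(\sigma)\in L^1(0,T;W^{1,1}(\Omega))$ and, for every $i$ and every $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\begin{equation}\label{eq:weak}
\int_{\overline\Omega}\varphi(0,\cdot)\diff\rho_{i,0}+\iint_Q\rho_i\p_t\varphi=\iint_Q\big(r_i\p_xg(\sigma)-\rho_ib_i\big)\p_x\varphi .
\end{equation}
\end{definition}

Our results are stated in full in Section \ref{sec:main}. In short form they read as follows.

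\begin{thm}
Let $g(+\infty)=+\infty$. If the functions $(b_i-b_k)_+$ are lower semicontinuous in $x$, then System \eqref{eq:sys} has a weak solution for all initial data. For general Lipschitz potentials a weak solution need not exist, even locally in time and for constant initial data.
\end{thm}

\subsection{Motivation and Background Literature}

The existence results for independent drifts recalled here all concern two species. Kim and M\'esz\'aros \cite{KM} treated ordered, segregated configurations. Totally mixed solutions were constructed by M\'esz\'aros and Parker \cite{MP0} for the logarithmic pressure, and by Elbar and Santambrogio \cite{ES} for fast diffusion. The theorem of \cite{MP} removes total mixing. It assumes a pressure of logarithmic or fast-diffusion type, and data of finite energy whose ratio has bounded variation. The potentials must satisfy $V_i\in W^{2,1}$, $V_1-V_2\in W^{3,1}$ and $\p_xV_i=0$ on $\p\Omega$.

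Three later works go further.
\begin{itemize}
\item Skrzeczkowski \cite{Sk} uses compensated compactness on the line. He covers all power laws, bounded data and drifts in $W^{1,\infty}$.
\item Makida and Murakawa \cite{MM} work on a torus of any dimension. They cover a general class of pressures with $g(0)>-\infty$, bounded data, and bounded drifts with integrable divergence. In one dimension this means $b_i\in W^{1,1}$.
\item Parker \cite{Pa} proves an Ole\u{\i}nik-type estimate on an interval. It gives existence for all power laws, measure data of finite energy and $C^{2,1}$ potentials.
\end{itemize}
Each of these proofs differentiates the drifts, although \eqref{eq:weak} makes sense for Lipschitz potentials. For \emph{segregated} data on the line, Santambrogio and Schulz \cite{SS} showed that Lipschitz potentials do suffice. It is natural to expect the same for all data, and we show that this is false. Weak solutions are not unique in general \cite{CJSY,EP}, and we do not discuss selection.

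\subsection{Contribution}

We extend the one-dimensional theory in four ways.
\begin{enumerate}
\item No derivative, modulus of continuity or boundary condition is required of the drifts. A one-sided condition on their differences is enough.
\item The number of species is arbitrary.
\item The data are arbitrary measures, possibly of infinite energy. The pressure is subject to one growth condition, which is necessary.
\item Below the threshold of continuity, existence fails for generic drifts. This holds for every admissible pressure and within the whole class of weak solutions.
\end{enumerate}
Our arguments are one-dimensional. They do not address the non-local and reaction terms of \cite{MM,Sk}, or the $BV$ estimates of \cite{MP,Pa}.

\subsection{Method}

Along a viscous approximation, both factors of $r_i^\eta\p_xg_\eta(\sigma^\eta)$ converge weakly. Let $d_i$ be the difference between the weak limit of this product and $r_i\p_xg(\sigma)$. A comparison of energies, as in \cite{Sk,MM}, bounds the loss of compactness of the pressure gradient by $\sigma\sum_ib_id_i$. It therefore suffices to prove that
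\begin{equation}\label{eq:goal}
\sum_ib_id_i\le0 .
\end{equation}

\subsection*{The Cumulative Masses}

We obtain \eqref{eq:goal} from the maximum principle for the functions $u_i=\int_0^x\rho_i$, in the spirit of viscosity solutions \cite{CL}. The pressure transports all the $u_i$ with the same velocity. Hence it drops out at a spatial maximum of any function of $(u_1,\dots,u_N)$, however irregular it may be. We apply this to $\sum_iu_i/(\beta_i-z)$, where $\beta_i$ is the value of $b_i$ at a fixed point. We localise with a function of $\sum_iu_i$ rather than of $x$, so that the cancellation is preserved. The number $z$ is a root of $\sum_i\rho_i/(\beta_i-z)=0$; roots of this kind are the classical Riemann invariants of chromatography \cite{RAA,Te}. A partial fraction expansion then combines the resulting inequalities into \eqref{eq:goal}.

\subsection*{The Obstruction}

On an interval where two drifts agree, however short, the two species cannot move in opposite directions. If such intervals are dense, the flux of each species is controlled everywhere by the supremum of the total flux. When the lengths of the intervals decay quickly, this forces constant data to remain constant. The constant state, however, is not a solution if the drifts differ on a set of positive measure.

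\subsection{Main Theorem}\label{sec:main}

\begin{hypothesis}\label{hyp:f}
The pressure satisfies $g(+\infty)=+\infty$, that is, $\int_1^\infty sf''(s)\diff s=+\infty$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:b}
For almost every $(t,x)\in Q$ and every pair $i,k$ with $b_i(t,x)>b_k(t,x)$,
\[
\essliminf_{y\to x}\,(b_i-b_k)(t,y)\ge(b_i-b_k)(t,x).
\]
\end{hypothesis}

\begin{thm}\label{thm:main}
Assume Hypotheses \ref{hyp:f} and \ref{hyp:b}. Then, for every $N$ and all initial measures, System \eqref{eq:sys} has a weak solution. It is bounded on $(\tau,T)\times\Omega$ for each $\tau>0$. It is the limit of a sequence of solutions of the viscous System \eqref{eq:visc}, along which $\p_xg_\eta(\sigma^\eta)\to\p_xg(\sigma)$ strongly in $L^2_{\rm loc}((0,T);L^2(\Omega))$.
\end{thm}

\begin{remark}
Hypothesis \ref{hyp:f} holds for all positive power laws and all pressures in \cite{MP}. Equivalent growth conditions appear among the assumptions of \cite{SS} and, in dimension one, of \cite{MM}. Hypothesis \ref{hyp:b} holds when the differences $(b_i-b_k)(t,\cdot)$ are continuous almost everywhere, for instance when they are continuous or of bounded variation. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.6]{MP}. The hypothesis also holds when $N=2$ and $b_1-b_2$ is the indicator of any open set. It is unaffected by adding the same bounded measurable function to all drifts.
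\end{remark}

For the converse, given $b\in L^\infty(\Omega)$, consider the data
\begin{equation}\label{eq:data}
N=2,\qquad V_2(x)=-V_1(x)=\int_0^xb,\qquad\rho_{1,0}=\rho_{2,0}=\frac1L .
\end{equation}
We call $b$ \emph{blocking} if it vanishes almost everywhere on a dense open set $O\subset\Omega$, and there are a constant $C$ and functions $b^{(n)}$ such that
\begin{equation}\label{eq:block}
\|b^{(n)}\|_{W^{1,1}(\Omega)}\le Cn,\qquad\|b-b^{(n)}\|_{L^1(\Omega)}\le Ce^{-n^5}\qquad(n\ge1).
\end{equation}
For example, remove from $\overline\Omega$ open intervals of lengths $Le^{-k^5}$, $k\ge1$, whose centres are dense. The remaining compact set has positive measure, and its indicator is blocking.

\begin{thm}\label{thm:non}
Assume Hypothesis \ref{hyp:f}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $b\ne0$ is blocking, then System \eqref{eq:sys} with data \eqref{eq:data} has no weak solution for any $T>0$.
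\item Let $B>0$, $0\le s<1$, $1\le p<\infty$ and $sp\le1$. Give $\mathcal B\coloneqq\{b\in W^{s,p}(\Omega):\|b\|_\infty\le B\}$ the complete metric of $W^{s,p}(\Omega)$. The set of $b\in\mathcal B$ for which a weak solution with data \eqref{eq:data} exists for some $T>0$ is meagre in $\mathcal B$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor}
Let $0\le s\le1$ and $1\le p<\infty$. System \eqref{eq:sys} has a weak solution for every $N$, all initial data and all Lipschitz potentials $V_i\in W^{1+s,p}(\Omega)$ if and only if
\[
g(+\infty)=+\infty\qquad\text{and}\qquad\big(sp>1\ \text{ or }\ s=1\big).
\]
\end{corollary}

\begin{remark}
When $b_1-b_2$ is the indicator of an open set, solutions always exist. When it is the indicator of a compact set, they need not. Hence lower semicontinuity cannot be replaced by upper semicontinuity. We do not claim that Hypothesis \ref{hyp:b} is necessary for each individual family of drifts.
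\end{remark}

\subsection*{Structure}
\begin{itemize}
\item Section \ref{sec:visc} introduces the viscous approximation.
\item Section \ref{sec:agg} proves estimates for $\sigma$ which depend on the data only through their mass.
\item Section \ref{sec:conv} establishes \eqref{eq:goal} and Theorem \ref{thm:main}.
\item Section \ref{sec:sharp} proves Theorem \ref{thm:non} and Corollary \ref{cor}.
\item Appendix \ref{app:A} states the linear theory we use and solves the viscous system. Appendix \ref{app:B} contains two elementary lemmas.
\end{itemize}

\subsection*{Notation and Preliminaries}

Set $M_i\coloneqq\rho_{i,0}(\overline\Omega)$, $M\coloneqq\sum_iM_i$, $\bs\coloneqq M/L$ and $Q_\tau\coloneqq(\tau,T)\times\Omega$. The number $B$ is an upper bound for all $|b_i|$. Without changing the system, we normalise $f(\bs)=f'(\bs)=g(\bs)=0$. The space $W^{2,1}_p(Q)$ consists of the $y$ with $y,\p_xy,\p_{xx}y,\p_ty\in L^p(Q)$. H\"older norms refer to the parabolic distance.

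The cumulative masses are
\[
u_i(t,x)\coloneqq\int_0^x\rho_i(t,y)\diff y,\qquad U\coloneqq\sum_iu_i,\qquad u_{i,0}(x)\coloneqq\rho_{i,0}([0,x]).
\]
Identity \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:prim}
\p_tu_i=r_i\p_xg(\sigma)-\rho_ib_i\ \text{ in }L^1(Q),\qquad u_i(0,\cdot)=u_{i,0},\qquad u_i(\cdot,L)=M_i .
\end{equation}
In one direction, test with functions of $t$ alone and with $\int_x^L\psi(t,y)\diff y$. In the other, integrate by parts. Since $\p_xg(\sigma)=0$ almost everywhere on $\{\sigma=0\}$, summation gives $\p_tU=\p_xg(\sigma)-\sum_i\rho_ib_i$.

\section{The Viscous Approximation}\label{sec:visc}

We reflect the problem onto the circle $\T\coloneqq\R/2L\mathbb Z$. For $\eta\in(0,1)$ we make the following choices.
\begin{itemize}
\item Add to $\rho_{i,0}$ its mirror image and convolve with the heat kernel of $\T$ at time $\eta$. The result $\rho_{i,0}^\eta$ is smooth, positive and even. It has mass $M_i$ on $\Omega$, and its primitive converges to $u_{i,0}$ almost everywhere in $\Omega$.
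\item Extend $b_i$ oddly in $x$, and by zero for $t\notin(0,T)$. Mollify in each variable with an even probability kernel $\theta_\eta$ supported in $(-\eta,\eta)$. The result $b_i^\eta$ is smooth and odd, satisfies $|b_i^\eta|\le B$, and converges to $b_i$ in $L^2(Q)$.
\item Choose $g_\eta\in C^\infty(0,\infty)$ with $g_\eta(\bs)=0$ and
\[
(1-\eta)\min\{g',1/\eta\}\le g_\eta'\le\min\{g',1/\eta\}.
\]
Put $\Phi_\eta(s)\coloneqq g_\eta(s)+\eta(s-\bs)$.
\end{itemize}
The viscous system on $(0,T)\times\T$ is
\begin{equation}\label{eq:visc}
\p_t\rho_i^\eta=\eta\p_{xx}\rho_i^\eta-\p_x\big(\rho_i^\eta(b_i^\eta-P^\eta)\big),\qquad P^\eta\coloneqq\frac{\p_xG^\eta}{\sigma^\eta},\qquad G^\eta\coloneqq g_\eta(\sigma^\eta).
\end{equation}

\begin{thm}\label{thm:visc}
System \eqref{eq:visc} has a solution with data $\rho_{i,0}^\eta$ which is even, positive and continuous on $[0,T]\times\T$, and belongs to $L^2(0,T;H^1(\T))$. On $(0,T]\times\R$ its cumulative masses are $C^1$ in $t$ and $C^2$ in $x$, and satisfy
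\begin{align}
\p_tu_i^\eta&=\eta\p_x\rho_i^\eta-\rho_i^\eta(b_i^\eta-P^\eta),\label{eq:ui}\\
\p_tU^\eta&=\p_x\Phi_\eta(\sigma^\eta)-v^\eta\sigma^\eta,\qquad v^\eta\coloneqq\sum_ir_i^\eta b_i^\eta,\quad|v^\eta|\le B.\label{eq:U}
\end{align}
\end{thm}
\begin{proof}
This is proved in Appendix \ref{app:A}.
\end{proof}

\section{Aggregate Estimates}\label{sec:agg}

This section uses only Equation \eqref{eq:U}, and we omit the superscript $\eta$ in the proofs. The first estimate follows the two-point method of Kruzhkov, as developed by Andrews and Clutterbuck \cite{AC}.

\begin{proposition}\label{prop:sup}
Assume Hypothesis \ref{hyp:f}. For each $\tau>0$ there is $S_\tau$ such that $\sigma^\eta\le S_\tau$ on $Q_\tau$ for all sufficiently small $\eta$.
\end{proposition}
\begin{proof}
For $A\ge0$ and $0\le m\le2M$, set
\[
\zeta(A,m)\coloneqq\int_0^m\frac{\diff m'}{\Phi_\eta^{-1}\big(A(1-\frac{m'}{4M})\big)} .
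\]
The function $\zeta(\cdot,2M)$ has negative derivative and decreases from $2L$ to $0$. Let $A_*\coloneqq4M(B+1)$, and define $A(t)\ge A_*$ by $\zeta(A(t),2M)=\min\{t,\zeta(A_*,2M)\}$. With $A=A(t)$ the integrand is non-decreasing in $t$. Hence the left time derivative of $\zeta(A(t),m)$ lies in $[0,1]$ for every $m$.

Consider
\[
Z(t,x,y)\coloneqq y-x-\zeta\big(A(t),U(t,y)-U(t,x)\big),\qquad0\le y-x\le2L .
\]
This function is periodic under joint translation of $x$ and $y$, and extends continuously to $t=0$. It is non-negative when $t=0$, when $y=x$ and when $y=x+2L$.

Suppose that $Z$ has a negative minimum. The first order conditions there give $\sigma(t,x)=\sigma(t,y)=1/\p_m\zeta\eqqcolon s$. With $\kappa\coloneqq A(t)/(4M)\ge B+1$ we have $\p_{mm}\zeta=\kappa/(s^2\Phi_\eta'(s))$. The conditions $\p_{yy}Z\ge0$ and $\p_{xx}Z\ge0$ therefore read
\[
\p_x\Phi_\eta(\sigma)(t,y)\le-\kappa s,\qquad\p_x\Phi_\eta(\sigma)(t,x)\ge\kappa s .
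\]
By \eqref{eq:U}, the left time derivative of $Z$ is at least $-1+2\kappa-2B>0$. This is impossible at a minimum, so $Z\ge0$.

Letting $y\downarrow x$ gives $\Phi_\eta(\sigma(t,x))\le A(t)$. If $A(t)>A_*$, then $t\le2M/\Phi_\eta^{-1}(A(t)/2)$. Thus, on $Q_\tau$,
\[
\Phi_\eta(\sigma)\le\max\{A_*,2\Phi_\eta(2M/\tau)\}.
\]
Since $\Phi_\eta\to g$ pointwise, any $S_\tau$ with $g(S_\tau)>\max\{A_*,2g(2M/\tau)\}$ will do.
\end{proof}

The next estimate controls the flux up to $t=0$ without any bound on the initial energy. Its proof is a finite-length argument of \L ojasiewicz type. Define
\[
I^\eta(t)\coloneqq\int_\Omega\frac{|\p_xG^\eta|^2}{\sigma^\eta}\diff x,\qquad\text{so that}\qquad\|\p_xG^\eta(t)\|_{L^1(\Omega)}\le\sqrt{MI^\eta(t)} .
\]

\begin{proposition}\label{prop:fisher}
The family $(\sqrt{I^\eta})_\eta$ is uniformly integrable on $(0,T)$. For each $\tau>0$, the integrals $\int_\tau^TI^\eta\diff t$ are bounded uniformly in $\eta$.
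\end{proposition}
\begin{proof}
Define $f_\eta\ge0$ by $sf_\eta''=g_\eta'$ and $f_\eta(\bs)=f_\eta'(\bs)=0$. Then $|f_\eta'|\le|f'|$ and $|g_\eta|\le|g|$. By \eqref{eq:U}, the energy $E(t)\coloneqq\int_\Omega f_\eta(\sigma)\diff x$ satisfies
\begin{equation}\label{eq:edi}
E'\le B\sqrt{MI}-I\le\tfrac12(B^2M-I).
\end{equation}

Suppose that $I(t)\le y^2$. The continuous function $\sigma(t,\cdot)$ takes the value $\bs$. Hence any other value $z$ that it takes satisfies
\[
g_\eta(z)\le\sqrt My\quad\text{if }z>\bs,\qquad
\sqrt z\,|f_\eta'(z)|\le\int_z^{\bs}\frac{g_\eta'(s)}{\sqrt s}\diff s\le\sqrt Ly\quad\text{if }z<\bs .
\]
We use $f_\eta(s)=s\int_{\bs}^sg_\eta(z)z^{-2}\diff z$ for $s>\bs$, and $f_\eta(s)=\int_s^{\bs}|f_\eta'|$ for $s<\bs$. This gives
\[
E(t)\le\mathcal E(y)\coloneqq M\int_{\bs}^\infty\frac{g_\eta(z)}{z^2}\mathbf 1_{\{g_\eta(z)\le\sqrt My\}}\diff z+L\int_0^{\bs}|f_\eta'(z)|\mathbf 1_{\{\sqrt z|f_\eta'(z)|\le\sqrt Ly\}}\diff z .
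\]
Integrating \eqref{eq:edi}, we conclude that
\begin{equation}\label{eq:after}
I(t)\le y^2\quad\Longrightarrow\quad\int_t^TI\le2\mathcal E(y)+B^2MT .
\end{equation}
In particular, the integral of $I$ over $\{I\le y^2\}$ obeys the same bound.

By Fubini's theorem, for $Y>0$,
\[
\int_Y^\infty\frac{\mathcal E(y)}{y^2}\diff y\le\omega(Y)\coloneqq M\int_{\bs}^\infty\min\Big\{\sqrt M,\frac{g(z)}Y\Big\}\frac{\diff z}{z^2}+L\int_0^{\bs}\min\Big\{\sqrt{\frac Lz},\frac{|f'(z)|}Y\Big\}\diff z .
\]
The function $\omega$ is finite and independent of $\eta$. It tends to zero at infinity by dominated convergence. Multiply the bound for $\int_{\{I\le y^2\}}I$ by $y^{-2}$ and integrate over $y>Y$. This yields
\[
\int_{\{\sqrt I>Y\}}\sqrt I\diff t\le\int_0^T\frac{I}{\max\{Y,\sqrt I\}}\diff t\le2\omega(Y)+\frac{B^2MT}Y,
\]
which is the first claim.

It follows that there is $y$, independent of $\eta$, such that $I(t)\le y^2$ for some $t\in(0,\tau)$. Since $\mathcal E$ is non-decreasing, $\mathcal E(y)\le y\omega(y)$. The second claim now follows from \eqref{eq:after}.
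\end{proof}

\section{Convergence to the Limiting System}\label{sec:conv}

Throughout this section we assume Hypotheses \ref{hyp:f} and \ref{hyp:b}.

\subsection{Compactness}

\begin{proposition}\label{prop:comp}
Along a sequence $\eta\to0$, the following hold for every $\tau>0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $u_i^\eta\to u_i$ uniformly on $Q_\tau$, and $\rho_i^\eta\rightharpoonup\rho_i=\p_xu_i$ weakly-$*$ in $L^\infty(Q_\tau)$.
\item $\sigma^\eta\to\sigma$ in $L^2(\tau,T;C(\overline\Omega))$ and almost everywhere.
\item $G^\eta\rightharpoonup G\coloneqq g(\sigma)$ in $L^2(\tau,T;H^1(\Omega))$, and $G\in L^1(0,T;W^{1,1}(\Omega))$.
\item $r_i^\eta\p_xG^\eta\rightharpoonup w_i$ in $L^2(Q_\tau)$ and in $L^1(Q)$. Moreover $\sum_iw_i=\p_xG$, and $w_i=0$ almost everywhere on $\{\rho_i=0\}$.
\end{enumerate}
With $j_i\coloneqq\rho_ib_i-w_i$, the limit satisfies
\begin{equation}\label{eq:lim}
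\p_tu_i=-j_i,\qquad u_i(0,\cdot)=u_{i,0},\qquad u_i(\cdot,L)=M_i .
\end{equation}
\end{proposition}
\begin{proof}
By Section \ref{sec:agg}, $\p_xG^\eta$ is bounded in $L^2(Q_\tau)$. Its norm in $L^1((0,\tau)\times\Omega)$ tends to zero with $\tau$, uniformly in $\eta$. On $Q_\tau$ the functions $u_i^\eta$ are uniformly Lipschitz in $x$, and $\p_tu_i^\eta$ is bounded in $L^2(\tau,T;H^{-1}(\T))$. They are therefore equicontinuous, and a diagonal argument gives (a).

For $\delta>0$, the derivatives $g_\eta'$ are bounded below on $[\delta,S_\tau]$, uniformly for small $\eta$. So $\max\{\sigma^\eta,\delta\}$ is bounded in $L^2(\tau,T;H^1(\T))$. Furthermore, for $0<h<L$,
\[
\Big|\sigma^\eta(t,x)-\frac{U^\eta(t,x+h)-U^\eta(t,x)}h\Big|\le\delta+\sqrt h\,\|\p_x\max\{\sigma^\eta(t),\delta\}\|_{L^2(\T)} .
\]
Together with (a), this shows that $\sigma^\eta$ is a Cauchy sequence in $L^2(\tau,T;C(\overline\Omega))$, and (b) follows.

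At each time $G^\eta$ vanishes somewhere, so it is bounded in $L^2(\tau,T;H^1(\Omega))$. It converges to $g(\sigma)$ almost everywhere. On $\{\sigma=0\}$ this follows from $g(s)\le g_\eta(s)\le g_\eta(\delta)$ for $s<\delta<\bs$. This proves (c). By Fatou's lemma, it also shows that $\sigma>0$ almost everywhere if $g(0)=-\infty$.

The convergences in (d) hold along a subsequence because $0\le r_i^\eta\le1$. For $A\coloneqq Q_\tau\cap\{\rho_i=0\}$ we have
\[
\iint_A|r_i^\eta\p_xG^\eta|\le\Big(\iint_A\rho_i^\eta\Big)^{1/2}\Big(\int_\tau^TI^\eta\Big)^{1/2}\to0 ,
\]
so $w_i=0$ on $A$. Finally, \eqref{eq:lim} follows by testing \eqref{eq:ui} with functions in $C_c^\infty([0,T)\times\Omega)$, and from $u_i^\eta(t,L)=M_i$.
\end{proof}

Define the total flux $J\coloneqq\sum_ij_i$ and the defects $d_i\coloneqq w_i-r_i\p_xG$. By (d), almost everywhere,
\begin{equation}\label{eq:d}
\sum_id_i=0,\qquad d_i=j_i=0\ \text{ on }\{\rho_i=0\}.
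\end{equation}

\subsection{A One-Sided Flux Inequality}

\begin{proposition}\label{prop:key}
At almost every point $(t_0,x_0)$ with $\sigma>0$, the following holds, all functions being evaluated at that point. Let $\beta_i\coloneqq b_i(t_0,x_0)$, and let $z\in(\min_i\beta_i,\max_i\beta_i)$ differ from every $\beta_i$. Then
\begin{equation}\label{eq:key}
\sum_i\frac{j_i}{\beta_i-z}\ge\sigma+\gamma J-4B|\gamma|\sigma,\qquad\text{where }\gamma\coloneqq\frac1\sigma\sum_i\frac{\rho_i}{\beta_i-z}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the point.} For an open interval $K\subset\Omega$ with rational endpoints, put
\[
\ell^K_{ik}(t)\coloneqq\essinf_{K}\,(b_i-b_k)(t,\cdot).
\]
Almost every $(t_0,x_0)$ has the following properties.
\begin{itemize}
\item It satisfies the condition in Hypothesis \ref{hyp:b}, and is a Lebesgue point of all $\rho_i$ and $j_i$.
\item The time $t_0$ is a Lebesgue point of all $\ell^K_{ik}$ and of the map $t\mapsto\sigma(t)\in C(\overline\Omega)$.
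\item The value $s$ of the continuous function $\sigma(t_0)$ at $x_0$ equals $\sum_i\rho_i(t_0,x_0)$.
\end{itemize}
Fix such a point with $s>0$. In the rest of the proof, $\rho_i$, $j_i$ and $J$ denote the values at this point. Put $c_i\coloneqq1/(\beta_i-z)$ and $c_*\coloneqq\max_i|c_i|$.

Let $\e\in(0,1)$. Choose $K\ni x_0$ such that $\ell^K_{ik}(t_0)\ge\beta_i-\beta_k-\e$ whenever $\beta_i>\beta_k$. Write $e_i\coloneqq b_i^\eta-\beta_i$. For $x$ in a compact subset of $K$, for small $\eta$, and whenever $\beta_i>\beta_k$, we have
\begin{equation}\label{eq:e}
(e_i-e_k)(t,x)\ge-\delta^\eta(t),\qquad\delta^\eta(t)\coloneqq\e+\sum_{i',k'}\big|\ell^K_{i'k'}*\theta_\eta(t)-\ell^K_{i'k'}(t_0)\big| .
\end{equation}
The functions $\delta^\eta$ are uniformly bounded. Let $R\coloneqq1+|J|/s$. By the choice of $t_0$ and Proposition \ref{prop:comp}(b),
\begin{equation}\label{eq:leb}
\lim_{h\to0}\limsup_{\eta\to0}\frac1h\int_{t_0}^{t_0+h}\Big(|\delta^\eta(t)-\e|+\max_{|x-x_0|\le Rh}|\sigma^\eta(t,x)-s|\Big)\diff t=0 .
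\end{equation}

\emph{Step 2: localisation.} On the rectangle $t_0\le t\le t_0+h$, $|x-x_0|\le Rh$, define
\[
\Psi\coloneqq\sum_i(c_i-\gamma)\big(u_i^\eta-u_i(t_0,x_0)\big)-\frac\e h\big(U^\eta-U(t_0,x_0)\big)^2,\qquad\mu(t)\coloneqq\max_x\Psi(t,x).
\]
Note that $\sum_i(c_i-\gamma)\rho_i=0$. Let first $\eta\to0$ and then $h\to0$. By Proposition \ref{prop:comp}(a) and Lemma \ref{lem:diff},
\[
\frac1h\Psi(t_0+h\vartheta,x_0+hy)\to-\vartheta\sum_i(c_i-\gamma)j_i-\e(sy-J\vartheta)^2
\]
uniformly for $(\vartheta,y)\in[0,1]\times[-R,R]$. The limit is maximal in $y$ only at $y=J\vartheta/s$, where $|y|\le R-1$. Hence, for small $h$ and then small $\eta$, the maximum defining $\mu(t)$ is attained at an interior point for every $t$. In the same iterated limit,
\begin{equation}\label{eq:mu}
\frac{\mu(t_0+h)-\mu(t_0)}h\to-\sum_ic_ij_i+\gamma J .
\end{equation}
For such $h$ and $\eta$, the function
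\[
\tilde\gamma\coloneqq\gamma+\frac{2\e}h\big(U^\eta-U(t_0,x_0)\big)
\]
satisfies $|\tilde\gamma|\le|\gamma|+C\e$ on the rectangle, with $C=2(sR+|J|+1)$.

\emph{Step 3: the maximum principle.} The function $\mu$ is Lipschitz. Where it is differentiable, $\mu'(t)$ equals $\p_t\Psi$ at any maximum point. At such a point the conditions $\p_x\Psi=0$ and $\p_{xx}\Psi\le0$ read
\begin{equation}\label{eq:opt}
\sum_i(c_i-\tilde\gamma)\rho_i^\eta=0,\qquad\sum_i(c_i-\tilde\gamma)\p_x\rho_i^\eta\le\frac{2\e}h(\sigma^\eta)^2 .
\end{equation}
Now $\p_t\Psi=\sum_i(c_i-\tilde\gamma)\p_tu_i^\eta$, and we insert \eqref{eq:ui}. By the first identity in \eqref{eq:opt}, $P^\eta$ may be replaced by any number without changing the sum. We replace it by $z+e_*$, where $e_*\coloneqq\max\{e_k:\beta_k<z\}$. Thus
\[
\mu'(t)\le\frac{2\eta\e}h(\sigma^\eta)^2-\sum_i(c_i-\tilde\gamma)(b_i^\eta-z-e_*)\rho_i^\eta .
\]
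We have $c_i(b_i^\eta-z-e_*)=1+c_i(e_i-e_*)$. If $\beta_i<z$, then $c_i<0$ and $e_i\le e_*$, so this quantity is at least $1$. If $\beta_i>z$, it is at least $1-c_*\delta^\eta(t)$ by \eqref{eq:e}. Since $|b_i^\eta-z-e_*|\le4B$, it follows that
\[
\mu'(t)\le\frac{2\eta\e}h(\sigma^\eta)^2-\sigma^\eta\big(1-c_*\delta^\eta(t)-4B|\gamma|-4BC\e\big),
\]
with $\sigma^\eta$ evaluated at the maximum point. Average over $(t_0,t_0+h)$, and let $\eta\to0$, $h\to0$ and $\e\to0$ in this order. By Proposition \ref{prop:sup}, \eqref{eq:leb} and \eqref{eq:mu}, we obtain \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:sign}
The inequality $\sum_ib_id_i\le0$ holds almost everywhere in $Q$.
\end{corollary}
\begin{proof}
By \eqref{eq:d}, we may fix a point as in Proposition \ref{prop:key} and restrict all sums to the species with $\rho_i>0$. Let $n$ be the number of distinct values of $\beta_i$ among these species. If $n=1$, the claim follows from $\sum_id_i=0$.

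Otherwise, consider $\mathcal R(z)\coloneqq\sum_i\rho_i/(\beta_i-z)$. Between consecutive poles it increases from $-\infty$ to $+\infty$ with positive derivative. It therefore has $n-1$ simple zeros $z_1,\dots,z_{n-1}$ there. Its numerator has degree $n-1$, so there are no others.

Let $z\to z_l$ in \eqref{eq:key}, avoiding the finitely many excluded values. Then $\gamma\to0$, so $\sum_ij_i/(\beta_i-z_l)\ge\sigma$. Since $j_i=\rho_i(\beta_i-\p_xG/\sigma)-d_i$ and $\mathcal R(z_l)=0$, this says that
\begin{equation}\label{eq:roots}
\sum_i\frac{d_i}{\beta_i-z_l}\le0,\qquad l=1,\dots,n-1 .
\end{equation}
As $\mathcal R(z)\sim-\sigma/z$ at infinity, there is a partial fraction expansion
\[
\frac\sigma{\mathcal R(z)}=-z+a_0+\sum_{l=1}^{n-1}\frac{a_l}{z-z_l},\qquad a_l=\frac{\sigma}{\mathcal R'(z_l)}>0 .
\]
The left-hand side vanishes at each pole of $\mathcal R$. Hence $\beta_i=a_0+\sum_la_l/(\beta_i-z_l)$. Multiply by $d_i$, sum over $i$, and use \eqref{eq:d} and \eqref{eq:roots}.
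\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H(s)\coloneqq\int_{\bs}^sg$ and $H_\eta(s)\coloneqq\int_{\bs}^sg_\eta$. The functions $H_\eta(\sigma^\eta)$ converge to $H(\sigma)$ almost everywhere. They are bounded in $L^2(Q_\tau)$, because $0\le H_\eta(\sigma^\eta)\le(\sigma^\eta-\bs)G^\eta$. So they converge in $L^1(Q_\tau)$.

Fix $0\le\varphi\in C_c^\infty(0,T)$. We first check the chain rule for the limit by the argument of \cite{AL}. By convexity and \eqref{eq:lim}, for small $h$ of either sign,
\[
\int_\Omega\big(H(\sigma(t+h))-H(\sigma(t))\big)\ge\int_\Omega G(t)\big(\sigma(t+h)-\sigma(t)\big)=\int_\Omega\p_xG(t)\int_t^{t+h}J .
\]
Multiply by $\varphi(t)/h$, integrate, and let $h\to0$ from both sides. Since $J$ and $\p_xG$ belong to $L^2(Q_\tau)$, we obtain
\begin{equation}\label{eq:chain}
-\iint_Q\varphi'H(\sigma)=\iint_Q\varphi J\p_xG=\iint_Q\varphi\Big(\sum_ib_i\rho_i\p_xG-|\p_xG|^2\Big).
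\end{equation}
For the approximation, \eqref{eq:U} and $\p_x\sigma^\eta\p_xG^\eta\ge0$ give
\[
-\iint_Q\varphi'H_\eta(\sigma^\eta)\le\iint_Q\varphi\Big(\sum_i\sigma^\eta b_i^\eta\,r_i^\eta\p_xG^\eta-|\p_xG^\eta|^2\Big).
\]
Here $\sigma^\eta b_i^\eta\to\sigma b_i$ strongly and $r_i^\eta\p_xG^\eta\rightharpoonup w_i$ weakly in $L^2(Q_\tau)$. Comparing with \eqref{eq:chain} and using Corollary \ref{cor:sign}, we find
\[
\limsup_{\eta\to0}\iint_Q\varphi\,|\p_xG^\eta-\p_xG|^2\le\iint_Q\varphi\,\sigma\sum_ib_id_i\le0 .
\]
This is the stated strong convergence. We may now pass to the limit in $\sigma^\eta(r_i^\eta\p_xG^\eta)=\rho_i^\eta\p_xG^\eta$, which gives $\sigma w_i=\rho_i\p_xG$. Since $w_i=0$ on $\{\sigma=0\}$, we have $w_i=r_i\p_xG$ almost everywhere. Thus \eqref{eq:lim} is \eqref{eq:prim}.
\end{proof}

\section{Sharpness of the Hypotheses}\label{sec:sharp}

\subsection{Short-Time Regularity}

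Assume Hypothesis \ref{hyp:f}, and consider any weak solution with data \eqref{eq:data} and $\|b\|_\infty\le B$. The functions
\[
W\coloneqq U-\bs x,\qquad D\coloneqq u_1-u_2
\]
vanish on the parabolic boundary of $Q$. By \eqref{eq:prim}, they satisfy
\begin{equation}\label{eq:W}
\p_tW=\p_xg(\sigma)-b\,\p_xD,\qquad|\p_xD|\le\sigma=\bs+\p_xW,
\end{equation}
and
\begin{equation}\label{eq:D}
\p_tD=(r_1-r_2)\p_tW-4b\sigma r_1r_2 .
\end{equation}

\begin{lemma}\label{lem:reg}
There are $T_0,C_0>0$, depending only on $g$, $L$ and $B$, such that every such solution with $T\le T_0$ satisfies
\begin{equation}\label{eq:reg}
|\sigma-\bs|\le\bs/2,\qquad\|W\|_{W^{2,1}_7(Q)}+\|D\|_{W^{1,7}(Q)}\le C_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $T_0\le1$, and let $v\coloneqq b(r_1-r_2)$, extended by zero for $t>T$. Consider the functions $y$ on $[0,1]\times\overline\Omega$ with $C^{1/2}$ norm at most $\bs/2$. They form a compact convex set for uniform convergence. For each such $y$, use (P1) of Appendix \ref{app:A} to solve
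\[
\p_t\widetilde W-g'(\bs+y)\p_{xx}\widetilde W=-v(\bs+y)
\]
with zero parabolic boundary values. Then $\|\widetilde W\|_{W_7^{2,1}}+\|\p_x\widetilde W\|_{C^{1/2}}\le CT_0^{1/7}$, uniformly in $y$. For small $T_0$, the map $y\mapsto\p_x\widetilde W$ preserves the set, and it is continuous by (P1). Schauder's theorem gives a fixed point. With $\tilde\sigma\coloneqq\bs+\p_x\widetilde W$, it satisfies $\p_t\widetilde W=\p_xg(\tilde\sigma)-v\tilde\sigma$.

The difference $Z\coloneqq W-\widetilde W$ is bounded, has $\p_tZ\in L^1(Q)$, and vanishes on the parabolic boundary. Since $\p_xZ=\sigma-\tilde\sigma$, for almost every $t$ we have
\[
\frac12\frac{\diff}{\diff t}\int_\Omega Z^2\le\int_\Omega\big(B|Z|-|g(\sigma)-g(\tilde\sigma)|\big)|\sigma-\tilde\sigma| .
\]
By Hypothesis \ref{hyp:f}, there is $S$ such that the integrand is non-positive where $\sigma\ge S$. Where $\sigma\le S$, we have $|g(\sigma)-g(\tilde\sigma)|\ge c|\sigma-\tilde\sigma|$ for some $c>0$, because $\tilde\sigma\in[\bs/2,3\bs/2]$. There the integrand is at most $B^2Z^2/(4c)$. Gr\"onwall's lemma gives $Z=0$. The bound for $D$ follows from \eqref{eq:W} and \eqref{eq:D}.
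\end{proof}

\subsection{Rigidity for Blocking Drifts}

\begin{proposition}\label{prop:rigid}
Let $b$ be blocking, with dense open set $O$. Suppose that $W$ and $D$ vanish on the parabolic boundary, satisfy \eqref{eq:W} and \eqref{eq:reg}, and obey
\begin{equation}\label{eq:wall}
|\p_tD|\le|\p_tW|\quad\text{almost everywhere on }(0,T)\times O .
\end{equation}
Then $W=D=0$.
\end{proposition}
\begin{proof}
Extend $W$ and $D$ by zero to $t<0$, where \eqref{eq:W} remains true. For $h\in(0,1)$ and $\lambda\ge1$, write
\[
y^h(t)\coloneqq\frac{y(t)-y(t-h)}h,\qquad\|y\|_{\lambda,X}^2\coloneqq\int_0^Te^{-2\lambda t}\|y(t)\|_X^2\diff t .
\]
Delays in time do not increase these norms. The function $D$ is continuous by \eqref{eq:reg}, and we put
\[
\Theta_\lambda(h)\coloneqq\sup_{x\in\Omega}\|D^h(\cdot,x)\|_{\lambda,\R}.
\]
The constants below do not depend on $h$ or $\lambda$.

\emph{Step 1: energy estimates.} Taking differences in \eqref{eq:W} gives
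\[
\p_tW^h=\p_x(a\,\p_xW^h)-F_h,\qquad F_h\coloneqq b\,\p_xD^h .
\]
Here $a$ is an average of values of $g'$ on $[\bs/2,3\bs/2]$, so it lies between fixed positive constants. Testing with $e^{-2\lambda t}W^h$, and then using the equation, yields
\[
\sqrt\lambda\,\|W^h\|_{\lambda,L^2}+\|\p_xW^h\|_{\lambda,L^2}+\|\p_tW^h\|_{\lambda,H^{-1}}\le C\|F_h\|_{\lambda,H^{-1}} .
\]
For $y\in H^1_0(\Omega)$ we have $\|y\|_\infty^2\le2\|y\|_2\|y'\|_2\le C\|y\|_{H^{-1}}^{1/2}\|y'\|_2^{3/2}$. Moreover,
\[
(W^h-W^{2h})(t)=\tfrac12\big(W^h(t)-W^h(t-h)\big),
\]
so that $\|W^h-W^{2h}\|_{\lambda,H^{-1}}\le h\|\p_tW^h\|_{\lambda,H^{-1}}$. Consequently,
\[
\|W^h\|_{\lambda,L^\infty}\le C\lambda^{-1/4}\|F_h\|_{\lambda,H^{-1}},\qquad\|W^h-W^{2h}\|_{\lambda,L^\infty}\le Ch^{1/4}\|F_h\|_{\lambda,H^{-1}} .
\]
Let $h_k\coloneqq2^{-k}$. Since $W^{h_k}\to\p_tW$ in $L^2(Q)$, a telescoping sum gives, for every $K\ge1$,
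\begin{equation}\label{eq:tele}
X_\lambda\coloneqq\|\p_tW\|_{\lambda,L^\infty}\le C\lambda^{-1/4}\|F_{h_K}\|_{\lambda,H^{-1}}+C\sum_{k>K}2^{-k/4}\|F_{h_k}\|_{\lambda,H^{-1}} .
\end{equation}

\emph{Step 2: the source term.} Write $b=(b-b^{(n)})+b^{(n)}$. For the first part use $|\p_xD^h|\le C/h$, and for the second integrate by parts. By \eqref{eq:block},
\[
\|F_h(t)\|_{H^{-1}}\le C\Big(\frac{e^{-n^5}}h+n\|D^h(t)\|_{L^2}+\int_\Omega|D^h(t)|\,|\p_xb^{(n)}|\diff x\Big).
\]
Take $h=h_k$ and $n=\lceil(2k)^{1/5}\rceil$. Minkowski's inequality gives
\begin{equation}\label{eq:source}
\|F_{h_k}\|_{\lambda,H^{-1}}\le C\big(2^{-k}+k^{1/5}\Theta_\lambda(h_k)\big).
\end{equation}

\emph{Step 3: $X_\lambda$ is finite.} We have $\|D^h(t)\|_\infty^8\le8\|\p_xD^h(t)\|_\infty\|D^h(t)\|_7^7$. Since $\p_tD\in L^7(Q)$, this implies $\Theta_\lambda(h)\le Ch^{-1/8}$. By \eqref{eq:source}, the series in \eqref{eq:tele} converges.

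\emph{Step 4: $X_\lambda$ vanishes.} By \eqref{eq:wall}, we have $\|D^h(\cdot,x)\|_{\lambda,\R}\le X_\lambda$ for almost every $x\in O$. These points are dense and $D^h$ is continuous. Therefore
\[
\Theta_\lambda(h)\le X_\lambda .
\]
Inserting this in \eqref{eq:source} and \eqref{eq:tele}, we obtain
\[
X_\lambda\le C2^{-K}+CK^{1/5}\big(\lambda^{-1/4}+2^{-K/4}\big)X_\lambda .
\]
Choose $\lambda=K^{9/10}$. For large $K$ the last term can be absorbed, by Step 3. Hence
\[
\|\p_tW\|_{L^2(0,T;L^\infty)}\le e^{\lambda T}X_\lambda\le Ce^{TK^{9/10}}2^{-K}\to0\qquad\text{as }K\to\infty .
\]
Thus $W=0$. Then $\Theta_\lambda(h)=0$ for every $h$, and so $D=0$.
\end{proof}

\subsection{Non-Existence}

\begin{proof}[Proof of Theorem \ref{thm:non}]
A weak solution restricts to any shorter time interval, so we may take $T\le T_0$. If $W=D=0$, then $r_1=r_2=\frac12$, and \eqref{eq:D} gives $b=0$. Hence $(W,D)\ne(0,0)$ whenever $b\neq0$. For blocking $b$, Equation \eqref{eq:D} implies \eqref{eq:wall}. Lemma \ref{lem:reg} and Proposition \ref{prop:rigid} now prove (i).

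For (ii), given integers $k,l\ge1$, let $\mathcal S_{k,l}$ be the set of $b\in\mathcal B$ which admit a weak solution with $T=T_0/l$ and $\|W\|_\infty+\|D\|_\infty\ge1/k$. These sets and the nowhere dense set $\{0\}$ cover all $b$ that admit a solution. Blocking drifts are dense in $\mathcal B$ by Lemma \ref{lem:dense}. So it suffices to show that the closure of $\mathcal S_{k,l}$ contains none of them.

Suppose that $b^m\in\mathcal S_{k,l}$ converges to a blocking $b$, and let $(W^m,D^m)$ be corresponding solutions. By \eqref{eq:reg}, a subsequence converges weakly in $W^{2,1}_7\times W^{1,7}$ to some $(W,D)$. Along it, $W^m$, $\sigma^m$ and $D^m$ converge uniformly. Also $b^m\to b$ in $L^7(\Omega)$. The limit therefore vanishes on the parabolic boundary, satisfies \eqref{eq:W} and \eqref{eq:reg}, and has $\|W\|_\infty+\|D\|_\infty\ge1/k$.

Let $\chi\in C_c^\infty(O)$ and $Z^m\coloneqq W^m-W$. Since $\chi b=0$,
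\begin{align*}
\big(\p_t-g'(\sigma)\p_{xx}\big)(\chi Z^m)={}&\chi\big(g'(\sigma^m)-g'(\sigma)\big)\p_{xx}W^m-\chi b^m\p_xD^m\\
&-g'(\sigma)\big(2\chi'\p_xZ^m+\chi''Z^m\big),
\end{align*}
and the right-hand side tends to zero in $L^7(Q)$. By (P1), $\chi\p_tW^m\to\chi\p_tW$ strongly in $L^7(Q)$. Equation \eqref{eq:D} gives $|\p_tD^m|\le|\p_tW^m|+2\bs|b^m|$. By weak lower semicontinuity, the limit satisfies \eqref{eq:wall}. Proposition \ref{prop:rigid} gives $W=D=0$, a contradiction.
\end{proof}

It remains to show that the condition on the pressure is necessary.

\begin{proposition}\label{prop:pressure}
Suppose that $g(+\infty)<+\infty$. For any $T$ and any initial data, System \eqref{eq:sys} with $V_i=-Bx$ for all $i$ has no weak solution if $B$ is large enough.
\end{proposition}
\begin{proof}
A solution satisfies $\p_tU=\p_xg(\sigma)-B\sigma$. Put $Y\coloneqq(U-\bs x/2)_+$ and $g_*\coloneqq g(\bs/2)$. Then $Y(t,0)=0$ and $Y(t,L)=M/2$. Also $(g(\sigma)-g_*)\p_xY\ge0$ and $Y\sigma\ge Y\p_xY$. Integrating by parts,
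\[
\frac12\frac{\diff}{\diff t}\int_\Omega Y^2=\int_\Omega Y\p_x\big(g(\sigma)-g_*\big)-B\int_\Omega Y\sigma\le\frac M2\big(g(+\infty)-g_*\big)-\frac{BM^2}8 .
\]
Since $0\le Y\le M$, this cannot hold throughout $(0,T)$ when $B$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $sp>1$ or $s=1$, then $W^{s,p}(\Omega)\subset C(\overline\Omega)$, so Theorem \ref{thm:main} gives sufficiency. Necessity follows from Proposition \ref{prop:pressure}, Theorem \ref{thm:non}(ii) and Baire's theorem.
\end{proof}

\appendix
\section{Existence for the Viscous Approximation}\label{app:A}

We use three classical facts about linear equations.
\begin{enumerate}[label=(P\arabic*)]
\item Let $a\in C(\overline Q)$ be positive and $F\in L^7(Q)$. The equation $\p_ty-a\p_{xx}y=F$, with zero parabolic boundary values, has a unique solution in $W^{2,1}_2(Q)$. It satisfies
\[
\|\p_xy\|_{C^{1/2}}\le C\|y\|_{W^{2,1}_7}\le C'\|F\|_{L^7}.
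\]
The constants depend only on $Q$, the upper and lower bounds of $a$, and its modulus of continuity \cite[Ch.~IV, Thm.~9.1; Ch.~II, Lemma 3.3]{LSU}.
\item On $(0,T)\times\T$, let $a$ be measurable and lie between positive constants, let $c\in L^7$, and let $y_0$ be smooth and positive. The equation $\p_ty=\p_x(a\p_xy-cy)$ has a unique weak solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$ with datum $y_0$. It is positive and H\"older continuous on $[0,T]\times\T$. Its positive lower bound, H\"older exponent and H\"older norm are controlled by $T$, $L$, $y_0$, $\|c\|_{L^7}$ and the bounds of $a$. See \cite[Ch.~III]{LSU} and the Harnack inequality of \cite{AS}.
\item If $a>0$ and $F$ are locally H\"older continuous, a local $W^{2,1}_2$ solution of $\p_ty-a\p_{xx}y=F$ has locally H\"older continuous derivatives $\p_ty$ and $\p_{xx}y$ \cite[Ch.~III--IV]{LSU}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
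Let $\hat\sigma>0$ be continuous and even, and let $v$ be continuous and odd with $|v|\le B$. Use (P2) to solve
\[
\p_t\sigma=\p_x\big(\Phi_\eta'(\hat\sigma)\p_x\sigma-v\sigma\big),\qquad\sigma(0)=\sum_i\rho_{i,0}^\eta .
\]
The solution is even by uniqueness. Since $\eta\le\Phi_\eta'\le\eta+1/\eta$, it has a positive lower bound and a H\"older bound which do not depend on $(\hat\sigma,v)$. Let $\mathcal K$ be the set of pairs $(\hat\sigma,v)$ as above for which $\hat\sigma$ obeys these two bounds. This set is convex and closed under uniform convergence.

Take $(\hat\sigma,v)\in\mathcal K$. By symmetry, $U=\int_0^x\sigma$ solves $\p_tU-\Phi_\eta'(\hat\sigma)\p_{xx}U=-v\sigma$, with $U(t,0)=0$ and $U(t,L)=M$. Applying (P1) to $U-U(0,\cdot)$ bounds $\p_x\sigma$ in $L^7$, uniformly on $\mathcal K$. The same then holds for $P\coloneqq\p_xg_\eta(\sigma)/\sigma$. Use (P2) again to solve
\[
\p_t\rho_i=\eta\p_{xx}\rho_i-\p_x\big(\rho_i(b_i^\eta-P)\big),\qquad\rho_i(0)=\rho_{i,0}^\eta .
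\]
The $\rho_i$ are even, with uniform positive lower bounds and H\"older bounds. Hence
\[
(\hat\sigma,v)\mapsto\Big(\sigma,\ \frac{\sum_ib_i^\eta\rho_i}{\sum_i\rho_i}\Big)
\]
maps $\mathcal K$ into a compact subset of itself. The map is continuous. Indeed, if the inputs converge uniformly, then along a subsequence $\sigma$ and the $\rho_i$ converge uniformly, while their gradients and $P$ converge weakly. The limits solve the limiting linear problems, whose solutions are unique.

By Schauder's theorem there is a fixed point. There, $\sigma$ and $\sum_i\rho_i$ both solve $\p_ty=\eta\p_{xx}y-\p_x(y(v-P))$ with the same datum, so they coincide. This gives \eqref{eq:visc}. Integrating in $x$ and using the symmetry gives \eqref{eq:ui} and \eqref{eq:U}. Finally, $v$ is H\"older continuous, so (P3) applied to $U$ shows that $P$ is locally H\"older continuous for $t>0$. Then (P3) applies to each $u_i$.
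\end{proof}

\section{Supplementary Results}\label{app:B}

\begin{lemma}\label{lem:diff}
Let $u\in W^{1,1}(Q_\tau)$ be continuous and uniformly Lipschitz in $x$. Then $u$ is differentiable at every Lebesgue point of its weak gradient, and its derivative there is the Lebesgue value.
\end{lemma}
\begin{proof}
Subtract the corresponding affine function, and set $y_h(t,x)\coloneqq u(t_0+ht,x_0+hx)/h$. Then $y_h(0,0)=0$, the $y_h$ are uniformly Lipschitz in $x$, and $\e_h\coloneqq\|\nabla y_h\|_{L^1((-2,2)^2)}\to0$.

For $\delta\in(0,1)$, the averages $\delta^{-1}\int_x^{x+\delta}y_h$ differ from $y_h$ by at most $C\delta$ on $[-1,1]^2$. Their oscillation in $t$ is at most $\e_h/\delta$. At some time in $[-1,1]$, the oscillation of $y_h$ in $x$ is at most $\e_h$. Hence $|y_h|\le C(\delta+\e_h/\delta)$ on $[-1,1]^2$. Let $h\to0$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:dense}
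Blocking drifts are dense in the space $\mathcal B$ of Theorem \ref{thm:non}(ii).
\end{lemma}
\begin{proof}
Let $(x_k)_{k\ge1}$ be dense in $\Omega$ and let $\e\in(0,1)$. Put $\Lambda_k\coloneqq2^k/\e$ and
\[
\phi_k(x)\coloneqq\min\Big\{1,\frac1{\Lambda_k}\log_+\frac{\e e^{-k^5}}{|x-x_k|}\Big\},\qquad\phi\coloneqq\sup_k\phi_k .
\]
Each $\phi_k$ is Lipschitz, equals $1$ near $x_k$, has total variation $2$, and is supported in an interval of length $2\e e^{-k^5}$. As a function of $\log|x-x_k|$, it is monotone and $\Lambda_k^{-1}$-Lipschitz, with values in $[0,1]$. Passing to this variable gives, for $q>1$,
\[
\iint_{\R^2}\frac{|\phi_k(x)-\phi_k(y)|^q}{|x-y|^2}\diff x\diff y\le\Lambda_k^{1-q}\int_\R\frac{|a|^q}{\sinh^2(a/2)}\diff a=C_q\Lambda_k^{1-q}.
\]
Since $|\phi(x)-\phi(y)|^q\le\sum_k|\phi_k(x)-\phi_k(y)|^q$, we have $\phi\to0$ in $W^{1/q,q}(\Omega)$ as $\e\to0$. If $sp=1$, take $q=p$. If $sp<1$, take $q>p$ with $sq<1$, so that $W^{1/q,q}(\Omega)\subset W^{s,p}(\Omega)$ by H\"older's inequality. In both cases $\phi\to0$ in $W^{s,p}(\Omega)$.

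By reflection and mollification, Lipschitz functions are dense in $\mathcal B$. For a Lipschitz $b_0\in\mathcal B$, the function $b\coloneqq b_0(1-\phi)$ lies in $\mathcal B$ and tends to $b_0$ as $\e\to0$. It vanishes near every $x_k$, and \eqref{eq:block} holds with $b^{(n)}\coloneqq b_0(1-\max_{k\le n}\phi_k)$.
\end{proof}

\end{document}
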